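\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\HA}{{\sf HA}}
\newcommand{\IZF}{{\sf IZF}}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\MP}{{\sf MP}}
\newcommand{\AC}{{\sf AC}}
\newcommand{\ACtwo}{{\sf AC}_{\N,2}}
\newcommand{\ACb}{{\sf AC}_{\N,{\rm b}}}
\newcommand{\ACN}{{\sf AC}_{\N,\N}}
\newcommand{\CT}{{\sf CT}}
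\newcommand{\CTz}{{\sf CT}_0}
\newcommand{\CTu}{{\sf CT}_0!}
\newcommand{\CTv}{{\sf CT}_0^{\lor}}
\newcommand{\CTb}{{\sf CT}_0^{\rm b}}
\newcommand{\CTm}{{\sf CT}_0^{\rm maj}}
\newcommand{\Diag}{{\sf D}}
\newcommand{\halts}{{\downarrow}}

\title{Binary choice, bounded choice, and Church's thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we show that countable choice from two alternatives does not imply countable choice from finitely many alternatives in intuitionistic set theory, and that the latter does not imply countable choice for natural numbers. This answers a question asked by Bauer in 2005. The first gap cannot be closed by any consistent additional axiom about numbers and number sequences. It also occurs in first-order arithmetic: Church's thesis for disjunctions is strictly weaker than Church's thesis $\CTz$, even in the presence of Markov's principle.
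\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

The aim of this article is to determine how the strength of countable choice depends on the number of alternatives from which one chooses. In classical logic there is nothing to ask, since every inhabited set of natural numbers has a least element. In intuitionistic logic, it is already a proper axiom that
\[
\forall n\;[R(n,0)\lor R(n,1)]\;\longrightarrow\;\exists c\colon\N\to 2\;\;\forall n\;R(n,c(n)).
\]
This is \emph{countable binary choice} $\ACtwo$. It is the form of choice behind the usual proof that every Dedekind real is a Cauchy real, and it is regularly isolated as a hypothesis in constructive analysis; see e.g.~\cite{Vel,AH}. Allowing $f(n)$ alternatives at the $n$th place gives a principle $\AC(f)$. Allowing every $f$ gives \emph{bounded countable choice} $\ACb$, and dropping the bound gives \emph{number choice} $\ACN$.

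In 2005, Bauer \cite{Bau} asked when $\AC(f)$ entails $\AC(g)$. He asked in particular whether two alternatives suffice for a fixed number $k$ of alternatives, and whether $k$ alternatives suffice for $n$ alternatives at the $n$th place. The first part is easy, as one can apply binary choice several times. For the second part, the number of applications would have to grow with $n$, and we know of no previous answer. We prove that the answer is negative, and that neither of the implications
\[
\ACN\;\Longrightarrow\;\ACb\;\Longrightarrow\;\ACtwo
\]
can be reversed over intuitionistic set theory $\IZF$. It follows that the principles $\AC(f)$ fall into exactly three classes (Theorem \ref{thm:classification}). Moreover, $\IZF+\ACtwo+\neg\ACb$ is conservative over $\IZF+\ACtwo$ for sentences about numbers and number sequences (Theorem \ref{thm:conservative}).

The same problem arises in Heyting arithmetic $\HA$. There, Church's thesis $\CTz$ says that every total relation has a computable choice function. Its restriction to single-valued relations is denoted by $\CTu$. Its restriction to two alternatives is \emph{Church's thesis for disjunctions} $\CTv$, a form used, for instance, by Ishihara \cite{Ish}. Lifschitz \cite{Lif} proved that $\CTu$ is strictly weaker than $\CTz$. His model was later described as a subtopos of the effective topos by van Oosten \cite{vO}, and was generalized by Rathjen-Swan \cite{RS}, who also identified weak variants of choice that survive in their models. These models validate a version of the lesser limited principle of omniscience, so binary choice already fails in them. Recently, Kajikawa-Kaku-Kihara-Nakata \cite{KKKN} separated further variants of Church's thesis from $\CTz$, including the assertion $\CTm$ that every total relation has a computable bound. The disjunctive form is not among the variants in their main theorem.

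We locate the disjunctive form as follows. Writing $\CTb$ for the bounded form of Church's thesis, we have
\[
\CTz\;\Longleftrightarrow\;\CTb\;\Longrightarrow\;\CTv\;\Longrightarrow\;\CTu+\CTm,
\]
and $\CTv$ \emph{does not imply} $\CTz$, even with Markov's principle (Theorems \ref{thm:ct-implications} and \ref{thm:ct-main}). The instance of $\CTz$ that fails has a $\Pi^0_1$ matrix, and its bound may grow arbitrarily slowly.

In Section \ref{sec:fragments}, we prove the implications. In Section \ref{sec:topological}, we isolate a property of spaces which guarantees binary choice, and we answer Bauer's question with two countable spaces. The verification of these spaces uses classical logic. In Section \ref{sec:constructive}, we construct a formal space for which the same property can be proved constructively. This yields the conservation theorem, and a closed subspace yields the theorem on Church's thesis.

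Section \ref{sec:constructive} uses three ideas from earlier work. The first is to build a formal-topological model inside a realizability model, as in Rathjen-Swan \cite{RS}. The second is that a two-coloring of the leaves of a fat tree is constant on a subtree about half as fat; see Cenzer-Hinman \cite[Proposition 2.9]{CH} and Kihara \cite[Section 5.3]{Kih}. Our Lemma \ref{lem:halving} rests on a variant of this for products. The third is to measure finite sets on a logarithmic scale, on which doubling is eventually negligible. This comes from Lawson's example \cite{Law} of a compact semilattice without small subsemilattices.

\subsection{Notations}

For background on $\HA$ and $\IZF$, see Troelstra-van Dalen \cite{TvD}. For the independence results, we assume that $\ZF$ is consistent. The letters $n,m,k,e$ range over $\N$, and $n$ is identified with $\{0,\dots,n-1\}$. A \emph{finite set} of numbers is always one given by an explicit list, so membership in it is decidable and it has a cardinality. We freely use choice for finite index sets, which is provable by induction.

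Let $\varphi_e$ be the $e$th partial computable function. The $\Sigma^0_1$ statement that $\varphi_e(n)$ halts with output $m$ is written $\varphi_e(n)\halts=m$. We fix a primitive recursive bijection $\langle\cdot,\cdot\rangle\colon\N^2\to\N$. In set theory, $\CT$ says that every function $\N\to\N$ is computable, and Markov's principle $\MP$ says that $\neg\neg\exists n\,\alpha(n)=0$ implies $\exists n\,\alpha(n)=0$ for every $\alpha\colon\N\to\N$. In arithmetic, $\MP$ is the corresponding scheme for decidable formulas.

A \emph{formula of analysis} is a formula of the two-sorted language with variables for natural numbers and for functions $\N\to\N$, with symbols for the primitive recursive functions, and with equations between numerical terms as its atomic formulas.

\section{Fragments of countable choice}\label{sec:fragments}

\subsection{Choice with bounds}

\begin{definition}
For $f\colon\N\to\N\setminus\{0\}$, the principle $\AC(f)$ states that, for every $R\subseteq\N^2$,
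\[
\forall n\,\exists m<f(n)\;R(n,m)\;\longrightarrow\;\exists c\colon\N\to\N\;\forall n\;[c(n)<f(n)\land R(n,c(n))].
\]
We write $\ACtwo$ for $\AC(\lambda n.2)$, and $\ACb$ for $\forall f\,\AC(f)$. The principle $\ACN$ is obtained by deleting the bounds.
\end{definition}

We exclude the value $0$ because it makes the premise false. Thus, the bound $\lambda n.n$ in Bauer's question is read as $\lambda n.n+1$.

\begin{prop}[$\IZF$]\label{prop:implications}
Let $f\colon\N\to\N\setminus\{0\}$.
\begin{enumerate}
\item If $f(n)=1$ for all sufficiently large $n$, then $\AC(f)$ holds.
\item If $f$ is bounded, then $\ACtwo$ implies $\AC(f)$.
\item If $f(n)\geq 2$ for arbitrarily large $n$, then $\AC(f)$ implies $\ACtwo$.
\item If $f$ takes arbitrarily large values, then $\AC(f)$ implies $\ACb$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) is finite choice. For the rest, we first note that $\AC(f)$ implies $\AC(g)$ whenever there is a strictly increasing $\iota\colon\N\to\N$ with $g(n)\leq f(\iota(n))$. Indeed, given an instance $R$ of $\AC(g)$, put
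\[
R'(i,m)\iff\forall n\leq i\;[\iota(n)=i\to(m<g(n)\land R(n,m))].
\]
As the range of $\iota$ is decidable, $R'$ satisfies the premise of $\AC(f)$. If $c$ is a choice function for $R'$, then $c\circ\iota$ is one for $R$. In (3) and (4), a suitable $\iota$ is found by search.

For (2), it now suffices to prove $\AC(\lambda n.k)$ by induction on $k\geq 1$. Suppose that $\forall n\,\exists m\leq k\,R(n,m)$. By $\ACtwo$, there is $d\colon\N\to2$ such that $d(n)=0$ implies $\exists m<k\,R(n,m)$, and $d(n)=1$ implies $R(n,k)$. Apply the induction hypothesis to the relation ``$d(n)=0\to R(n,m)$.'' Use the resulting function where $d(n)=0$, and the value $k$ elsewhere.
\end{proof}

In particular, binary choice can shorten a list of candidates by any fixed factor.

\begin{obs}[$\IZF+\ACtwo$]\label{obs:lists}
Suppose that $\forall n\,\exists m\leq n\,R(n,m)$. Then, for each $k\geq1$, there is a sequence $(S_n)$ of finite sets such that $|S_n|\leq\lceil (n+1)/k\rceil$ and $\exists m\in S_n\,R(n,m)$ for all $n$.
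\end{obs}

\begin{proof}
Divide $\{0,\dots,n\}$ into $k$ possibly empty blocks of this size, and use $\AC(\lambda n.k)$ to choose a block.
\end{proof}

We will see in Theorem \ref{thm:intervals} that nothing better is provable.

\subsection{Church's thesis}

We consider the following schemes, in which the formulas may contain parameters.
\begin{itemize}
\item[$\CTz$:] If $\forall n\exists m\,A(n,m)$, then there is $e$ such that $\varphi_e$ is total and $\forall n\,A(n,\varphi_e(n))$.
\item[$\CTu$:] The same, with the premise $\forall n\exists!m\,A(n,m)$.
\item[$\CTb$:] The same, with the premise $\forall n\exists m\leq n\,A(n,m)$.
\item[$\CTm$:] If $\forall n\exists m\,A(n,m)$, then there is $e$ such that $\varphi_e$ is total and $\forall n\exists m\leq\varphi_e(n)\,A(n,m)$.
\item[$\CTv$:] If $\forall n\,[A_0(n)\lor A_1(n)]$, then there is $e$ such that, for every $n$, either $\varphi_e(n)\halts=0$ and $A_0(n)$, or $\varphi_e(n)\halts=1$ and $A_1(n)$.
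\end{itemize}

Item (2) below is proved by a self-referential argument of the kind familiar from the Kreisel-Lacombe-Shoenfield theorem.

\begin{theorem}\label{thm:ct-implications}
The following hold over $\HA$, and also over $\IZF$.
\begin{enumerate}
\item $\CTv$ implies $\CTu$.
\item $\CTv$ implies $\CTm$.
\item $\CTb$ is equivalent to $\CTz$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\forall n\exists!m\,A(n,m)$, then $A(n,m)\lor\neg A(n,m)$ for all $n,m$. By $\CTv$, the relation $A$ is computable, so the witness can be found by search.

(2) Assume $\forall n\exists m\,A(n,m)$. Let $T(i,n,m)$ be the decidable statement that $\varphi_i(\langle i,n\rangle)$ halts with output $0$ within $m$ steps. Put
\begin{align*}
A_0(\langle i,n\rangle)&\iff\exists m\;[A(n,m)\land\neg T(i,n,m)],\\
A_1(\langle i,n\rangle)&\iff\exists m\;[A(n,m)\land T(i,n,m)].
\end{align*}
One of these holds for each $\langle i,n\rangle$. Let $d$ be an index given by $\CTv$. The case $\varphi_d(\langle d,n\rangle)\halts=1$ is impossible, since $A_1(\langle d,n\rangle)$ would say that the output is $0$. Hence the output is $0$ and $A_0(\langle d,n\rangle)$ holds. This means that some $m$ with $A(n,m)$ is smaller than the running time of $\varphi_d(\langle d,n\rangle)$. The running time is a total computable function of $n$.

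(3) Assume $\CTb$. We get $\CTv$ by placing the $n$th disjunction at position $n+1$. Now let $\forall n\exists m\,A(n,m)$. By (2), there is a strictly increasing computable $\iota$ with $\forall n\exists m\leq\iota(n)\,A(n,m)$. Apply $\CTb$ to the formula $\forall n\leq i\,[\iota(n)=i\to A(n,m)]$ in the variables $i,m$, and compose the resulting function with $\iota$. The converse is trivial.
\end{proof}

\begin{cor}\label{cor:ct-ac}
Over $\IZF$, the scheme $\CTv$ is equivalent to $\CT+\ACtwo$. Over $\IZF+\CT$, the principles $\ACb$ and $\ACN$ are equivalent.
\end{cor}

\begin{proof}
The first assertion follows from (1). For the second, $\CT+\ACb$ gives $\CTb$, hence $\CTz$, hence $\ACN$.
\end{proof}

\section{Topological models}\label{sec:topological}

\subsection{Formal spaces}

We need Heyting-valued models over both classical and intuitionistic ground universes. In this subsection and the next, we therefore work in $\IZF$.

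\begin{definition}
A \emph{formal space} is an inhabited partially ordered set $P$ of \emph{conditions}, together with an operator $J$ on the downward closed subsets of $P$ such that
\[
U\subseteq JU=JJU\quad\mbox{and}\quad J(U\cap V)=JU\cap JV.
\]
A downward closed set $U$ is \emph{open} if $JU=U$. The space is \emph{positive} if, whenever $p\in JU$, there is $q\leq p$ in $U$.
\end{definition}

The open sets form a complete Heyting algebra. Meets are intersections, the join of a family $(U_i)$ is $J(\bigcup_iU_i)$, and $U\to V$ is the set of all $p$ such that every $q\leq p$ in $U$ belongs to $V$. The bottom element is $J\emptyset$, which is empty if the space is positive.

\begin{example}\label{exa:spaces}
Let $P$ be a base of inhabited open sets of a topological space, ordered by inclusion, and put $JU=\{p\in P:p\subseteq\bigcup U\}$. This is a positive formal space. Its open sets correspond to those of the given space, and we identify the two.
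\end{example}

The Heyting-valued universe over a formal space assigns an open set $\val{\theta}$ to each set-theoretic sentence $\theta$ with parameters. We write $p\Vdash\theta$ for $p\in\val{\theta}$, and say that $\theta$ \emph{holds over the space} if $\val{\theta}=P$. We use only the following standard properties; see Grayson \cite{Gra}, and also \cite[Section 3]{RS}.

\begin{fact}[$\IZF$]\label{fact:hv}
Every theorem of $\IZF$ holds over every formal space. The connectives and quantifiers are interpreted by the Heyting operations, and moreover:
\begin{enumerate}
\item Number quantifiers range over the ground numbers; that is, $\val{\forall n\,\theta(n)}=\bigcap_n\val{\theta(n)}$ and $\val{\exists n\,\theta(n)}=J(\bigcup_n\val{\theta(n)})$.
\item For each family $(R_{n,m})$ of open sets, the model has a relation $R\subseteq\N^2$ with $\val{R(n,m)}=R_{n,m}$.
\item Each ground function $\N\to\N$ names a function in the model. An atomic formula of analysis with ground parameters has the value $P$ if it is true, and the value $J\emptyset$ if it is false.
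\end{enumerate}
\end{fact}

\subsection{The halving property}

\begin{definition}
For conditions $q\leq p$, we write $q\prec p$ if, for all open sets $U$ and $V$,
\[
p\in U\lor V\;\Longrightarrow\;q\in U\ \mbox{ or }\ q\in V.
\]
A formal space has the \emph{halving property} if $p\in J\{q:q\prec p\}$ for every $p$.
\end{definition}

The set $\{q:q\prec p\}$ is downward closed. The point of the definition is that $q$ is chosen before $U$ and $V$, so a single $q$ settles all the disjunctions forced by $p$. In a space with the halving property, $p$ forces a statement as soon as every $q\prec p$ does.

\begin{lemma}\label{lem:general}
Consider a formal space with the halving property.
\begin{enumerate}
\item If $\ACtwo$ holds in the ground universe, then it holds over the space.
\item If $\CTv$ holds in the ground universe, then it holds over the space.
\end{enumerate}
If the space is also positive, then we have the following.
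\begin{enumerate}
\setcounter{enumi}{2}
\item If $p\Vdash F\colon\N\to\N$ and $q\prec p$, then $q\Vdash F=\alpha$ for some ground function $\alpha$.
\item For each formula $\theta$ of analysis with ground parameters, and each $p$, we have $p\Vdash\theta$ if and only if $\theta$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $p\Vdash\forall n\,[R(n,0)\lor R(n,1)]$, and let $q\prec p$. For each $n$, either $q\Vdash R(n,0)$ or $q\Vdash R(n,1)$. By $\ACtwo$, there is a ground function $c\colon\N\to2$ with $q\Vdash R(n,c(n))$ for all $n$. Thus every $q\prec p$ forces that a choice function exists, and so does $p$.

(2) In the same argument, take $c=\varphi_e$ by $\CTv$. The true $\Sigma^0_1$ statements $\varphi_e(n)\halts=c(n)$ are forced by every condition.

(3) Let $G=\{(n,m):q\Vdash F(n)=m\}$. If $(n,m)$ and $(n,m')$ are in $G$, then $q\Vdash m=m'$, so $m=m'$ by positivity. Given $n$, positivity also yields $s\leq q$ and $m$ with $s\Vdash F(n)=m$. Since $p\Vdash F(n)=m\lor F(n)\neq m$, the condition $q$ forces one of the disjuncts. It cannot force the second, as $s$ would then force a contradiction. Hence $G$ is the graph of a function $\alpha$, and $q\Vdash F=\alpha$.

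(4) We use induction on $\theta$. The cases of atomic formulas, $\bot$, $\land$, $\to$ and $\forall n$ are immediate from Fact \ref{fact:hv} and $J\emptyset=\emptyset$. If $p$ forces a disjunction or a formula $\exists n\,\psi(n)$, then by positivity some condition forces a disjunct or an instance, which is therefore true. If $p\Vdash\exists F\,\psi(F)$, then some $s\leq p$ forces $F\colon\N\to\N$ and $\psi(F)$ for a particular $F$. By positivity there is $q\prec s$, and by (3) we get $q\Vdash\psi(\alpha)$ for a ground $\alpha$. Hence $\psi(\alpha)$ is true. The converses in these cases are clear.

Finally, if $p\Vdash\forall F\,\psi(F)$, then $\psi(\alpha)$ is forced, and hence true, for every ground $\alpha$. Conversely, suppose that $\forall\alpha\,\psi(\alpha)$ is true and $s\Vdash F\colon\N\to\N$. By (3), every $q\prec s$ forces $\psi(F)$, so $s$ does as well.
\end{proof}

\subsection{Binary choice versus bounded choice}

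For the rest of Section \ref{sec:topological}, the ground universe is classical. In particular, it satisfies $\ACN$.

Let $X$ be the countable set of all nonempty finite unions of intervals $[a,b)\subseteq[0,1)$ with rational endpoints, and let $\mu$ be Lebesgue measure. For $x\in X$ and $0<\ep\leq\mu(x)$, define the \emph{ball}
\[
N(x,\ep)=\{y\in X:\mu(x\setminus y)<\ep\}.
\]
Since $\mu(x\setminus z)\leq\mu(x\setminus y)+\mu(y\setminus z)$, a ball contains a ball around each of its points. Thus the balls form a base of a topology on $X$, and we use them as conditions. Every open set is closed upward under inclusion, since every ball is.

\begin{lemma}
The space $X$ has the halving property.
\end{lemma}

\begin{proof}
It suffices to show $N(x,\ep/2)\prec N(x,\ep)$, because a ball $p$ is the union of the balls $N(x,\ep/2)$ with $N(x,\ep)\subseteq p$. Let $N(x,\ep)\subseteq U\cup V$ with $U,V$ open, and suppose that there are $y,z\in N(x,\ep/2)$ with $y\notin U$ and $z\notin V$. Then $\mu(x\setminus(y\cap z))<\ep\leq\mu(x)$. Hence $y\cap z$ is nonempty and belongs to $N(x,\ep)$. However, it belongs to neither $U$ nor $V$, since these sets are closed upward.
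\end{proof}

\begin{theorem}\label{thm:intervals}
Over $X$, the principle $\ACtwo$ holds and $\AC(\lambda n.n+1)$ is false. Indeed, there is a relation $R$ for which the following hold over $X$:
\begin{enumerate}
\item $\forall n\,\exists m\leq n\;R(n,m)$.
\item For every sequence $(S_n)$ of finite sets with $\forall n\,\exists m\in S_n\;R(n,m)$, there is $k$ such that $k\cdot|S_n|>n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\ACtwo$ by Lemma \ref{lem:general}. For $m\leq n$, put
\[
I_{n,m}=\Big[\frac{m}{n+1},\frac{m+1}{n+1}\Big),\qquad R_{n,m}=\{y\in X:y\cap I_{n,m}\neq\emptyset\}.
\]
For $m>n$, let both sets be empty. The set $R_{n,m}$ is open, since it includes $N(y,\mu(y\cap I_{n,m}))$ for each of its elements $y$. Each element of $X$ meets some $I_{n,m}$ with $m\leq n$, which gives (1).

For (2), suppose that $p$ forces the premise, and let $q=N(x,\ep)\prec p$. Finite sets are coded by numbers, so by Lemma \ref{lem:general}(3) we may assume that $(S_n)$ is a ground sequence. Thus $q\subseteq\bigcup_{m\in S_n}R_{n,m}$ for every $n$. If $|S_n|<\ep(n+1)$, then
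\[
y=x\setminus\bigcup_{m\in S_n}I_{n,m}
\]
is nonempty and belongs to $q$, but to no $R_{n,m}$ with $m\in S_n$. Therefore $|S_n|\geq\ep(n+1)$ for all $n$, and $q$ forces the conclusion with $k=\lceil1/\ep\rceil$. Hence $p$ forces the conclusion too.

A choice function for $R$ would give a sequence of singletons, contradicting (2).
\end{proof}

Thus, Observation \ref{obs:lists} is optimal: binary choice does not even provide lists of length $o(n)$.

\subsection{Bounded choice versus number choice}

Let $Y$ be the set of all cofinite subsets of $\N$. Its topology has the base consisting of the sets $[E]=\{y\in Y:E\subseteq y\}$, where $E\subseteq\N$ is finite.

\begin{theorem}\label{thm:cofinite}
Over $Y$, the principle $\ACb$ holds and $\ACN$ is false.
\end{theorem}

\begin{proof}
Open sets are again closed upward, and $[E]$ is closed under binary intersections. If $[E]\subseteq U\cup V$, $y\in[E]\setminus U$ and $z\in[E]\setminus V$, then $y\cap z\in[E]\setminus(U\cup V)$, which is impossible. Hence $p\prec p$ for every condition $p$, and $Y$ has the halving property. By induction, every finite open cover of $p$ has a member which includes $p$.

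Suppose that $p$ forces $\forall n\,\exists m<f(n)\,R(n,m)$. By Lemma \ref{lem:general}(3), we may assume that $f$ is a ground function. For each $n$, the finitely many sets $\val{R(n,m)}$, $m<f(n)$, cover $p$. Let $c(n)$ be the least $m<f(n)$ with $p\Vdash R(n,m)$. Then $p$ forces that $c$ is a choice function. This proves $\ACb$.

Now put $R_{n,m}=[\{n+m\}]$. As the points of $Y$ are cofinite, $\forall n\exists m\,R(n,m)$ holds. If $[E]$ forced some function to be a choice function for $R$, we could take it to be a ground function $c$. Then $[E]\subseteq R_{n,c(n)}$ for all $n$. For $n$ above all elements of $E$, the point $\N\setminus\{n+c(n)\}$ shows that this is false.
\end{proof}

We say that $f\colon\N\to\N\setminus\{0\}$ has \emph{type $0$} if it is eventually equal to $1$, \emph{type $2$} if it is unbounded, and \emph{type $1$} otherwise.

\begin{theorem}\label{thm:classification}
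Over $\IZF$, the principle $\ACtwo$ does not imply $\ACb$, and $\ACb$ does not imply $\ACN$. For $f,g\colon\N\to\N\setminus\{0\}$, the implication $\AC(f)\to\AC(g)$ holds in all Heyting-valued models if and only if the type of $g$ is at most the type of $f$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{thm:intervals} and \ref{thm:cofinite}. By Fact \ref{fact:hv}, a ground function satisfies the relevant hypotheses of Proposition \ref{prop:implications} in every model. This gives the backward direction of the second assertion.

For the forward direction, suppose that $g$ has larger type than $f$. If $g$ has type $2$, then $\AC(f)$ holds and $\AC(g)$ fails over $X$, by Proposition \ref{prop:implications} and Theorem \ref{thm:intervals}. Otherwise $f$ has type $0$, and we only need a space over which $\ACtwo$ fails. The real line is a well-known example; cf.~\cite{FH}. To see this, enumerate the pairs $a_n<b_n$ of rationals, and put $R_{n,0}=(a_n,\infty)$ and $R_{n,1}=(-\infty,b_n)$. If an interval forced $c$ to be a choice function, then by connectedness it would decide each value $c(n)$. It would then be included in $R_{n,0}$ or $R_{n,1}$ for every $n$. This fails when it contains both $a_n$ and $b_n$.
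\end{proof}

This answers Bauer's question \cite{Bau}.

\section{A constructive model}\label{sec:constructive}

The models above satisfy all true sentences of analysis, so they refute Church's thesis. Nor can we simply repeat their verification in a ground universe satisfying Church's thesis, since we used classical logic to decide which of two open sets includes a given ball. We now build a space in which this decision is made by a finite search. Throughout this section, we work in $\IZF$.

\subsection{Conditions and covers}

Fix a primitive recursive function $h$ which is, provably in $\HA$, nondecreasing, unbounded, and at least $2$ everywhere. For example, one may take $h(n)=n+2$. A \emph{rate} is a rational number strictly between $0$ and $1$, and the letters $r,r'$ range over rates. A finite set $B\subseteq h(n)$ is \emph{$r$-small at $n$} if
\[
|B|<h(n)^r.
\]
This is a decidable property. We omit ``at $n$'' when $n$ is clear.

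\begin{obs}\label{obs:small}
\leavevmode
\begin{enumerate}
\item A set with at most one element is $r$-small, and the whole set $h(n)$ is not.
\item A subset of an $r$-small set is $r'$-small for all $r'\geq r$.
\item An $r$-small set is $r'$-small for some $r'<r$.
\item If $r<r'$ and $h(n)^{r'-r}\geq2$, then the union of two $r$-small sets is $r'$-small.
\end{enumerate}
\end{obs}

\begin{definition}
A \emph{condition} $p$ consists of a rate $r_p$, a length $k_p\in\N$, and finite proper subsets $p(n)\subsetneq h(n)$ for $n<k_p$, called its \emph{entries}. We put $q\leq p$ if
\begin{itemize}
\item $r_q\leq r_p$ and $k_q\geq k_p$,
\item $q(n)\subseteq p(n)$ for $n<k_p$, and
\item $q(n)$ is $r_p$-small for $k_p\leq n<k_q$.
\end{itemize}
By Observation \ref{obs:small}(2), this is a decidable partial order. We denote it by $P$.
\end{definition}

One may imagine that some of the $h(n)$ alternatives at the $n$th place are bad. A condition $p$ says that the bad alternatives lie in $p(n)$ for $n<k_p$, and form an $r_p$-small set for all other $n$.

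For $r\leq r_p$ and $K\geq k_p$, let $p[r,K]$ be the set of all conditions $s$ of rate $r$ and length $K$ such that $s(n)=p(n)$ for $n<k_p$, and $s(n)$ is $r$-small for $k_p\leq n<K$. This is a finite inhabited set of conditions below $p$. For a downward closed $U\subseteq P$, define
\begin{align*}
p\lhd_rU&\iff\exists K\geq k_p\;\;p[r,K]\subseteq U,\\
JU&=\{p\in P:\forall r<r_p\;\;p\lhd_rU\}.
\end{align*}
In terms of a game, an opponent lowers the rate by as little as he likes, we name a length $K$, and he fills in the missing entries up to $K$ with small sets. We win if the result is in $U$, and $p\in JU$ says that we can always win.

\begin{obs}\label{obs:monotone}
Let $U$ be downward closed. If $p[r,K]\subseteq U$, $r'\leq r$ and $K'\geq K$, then $p[r',K']\subseteq U$.
\end{obs}

\begin{proof}
A member of $p[r',K']$ lies below the member of $p[r,K]$ which has the same first $K$ entries.
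\end{proof}

\begin{lemma}\label{lem:space}
$(P,J)$ is a positive formal space.
\end{lemma}

\begin{proof}
We first show that $JU$ is downward closed. Let $q\leq p\in JU$ and $r<r_q$. By Observation \ref{obs:small}(3), there is $r'$ with $r\leq r'<r_p$ such that the finitely many entries $q(n)$, $k_p\leq n<k_q$, are all $r'$-small. Take $K\geq k_q$ with $p[r',K]\subseteq U$. Given $s\in q[r,K]$, let $t$ be the condition of rate $r'$ and length $K$ with $t(n)=p(n)$ for $n<k_p$, and $t(n)=s(n)$ otherwise. Then $s\leq t\in p[r',K]$, so $s\in U$. Hence $q\lhd_rU$.

The members of $p[r,K]$ lie below $p$, which gives $U\subseteq JU$. As $p[r,K]$ is inhabited, it also gives positivity. The equation $J(U\cap V)=JU\cap JV$ follows from Observation \ref{obs:monotone}.

Finally, let $p\in JJU$ and $r<r_p$. Choose $r'$ with $r<r'<r_p$, and $K$ with $p[r',K]\subseteq JU$. Each of the finitely many $q\in p[r',K]$ satisfies $q\lhd_rU$. By Observation \ref{obs:monotone}, there is a single $L\geq K$ with $q[r,L]\subseteq U$ for all these $q$. Any $s\in p[r,L]$ belongs to $q[r,L]$, where $q\in p[r',K]$ has the same first $K$ entries as $s$. Hence $p[r,L]\subseteq U$, and so $p\in JU$.
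\end{proof}

\subsection{Halving by finite search}

\begin{lemma}\label{lem:halving}
$(P,J)$ has the halving property.
\end{lemma}

\begin{proof}
Let $p$ and $r<r_p$ be given. Put $r'=(r+r_p)/2$, and choose $k\geq k_p$ with $h(k)^{r'-r}\geq2$. We show that $q\prec p$ for every $q\in p[r,k]$. This gives $p\lhd_r\{q:q\prec p\}$, as required.

Fix $q\in p[r,k]$, and let $U_0,U_1$ be open sets with $p\in J(U_0\cup U_1)$. Take $K\geq k$ with $p[r',K]\subseteq U_0\cup U_1$. By finite choice, we can partition $p[r',K]$ into two finite sets $E_0\subseteq U_0$ and $E_1\subseteq U_1$.

\begin{claim}
For some $i<2$, every member of $q[r,K]$ lies below a member of $E_i$.
\end{claim}

The claim concerns finite sets and a decidable order, so we may prove it by contradiction. Suppose that, for each $i<2$, some $s_i\in q[r,K]$ lies below no member of $E_i$. Consider the sets
\[
t(n)=s_0(n)\cup s_1(n)\qquad(n<K).
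\]
For $n<k$, we have $t(n)=q(n)$. This set is $p(n)$ if $n<k_p$, and is $r$-small if $k_p\leq n<k$. For $k\leq n<K$, the set $t(n)$ is $r'$-small by Observation \ref{obs:small}(4), since $h(n)\geq h(k)$. Thus these sets are the entries of a condition $t\in p[r',K]$, and $s_0,s_1\leq t$. As $t$ belongs to $E_0$ or $E_1$, we have a contradiction. This proves the claim.

For this $i$, we have $q[r,K]\subseteq U_i$. Since $r=r_q$, Observation \ref{obs:monotone} yields $q\in JU_i=U_i$.
\end{proof}

For $m<h(n)$, put
\[
R_{n,m}=\{p\in P:n<k_p\mbox{ and }m\notin p(n)\},
\]
and let $R_{n,m}$ be empty for $m\geq h(n)$.

\begin{lemma}\label{lem:generic}
The sets $R_{n,m}$ are open, and $J(\bigcup_{m<h(n)}R_{n,m})=P$ for every $n$. Over $(P,J)$, the corresponding relation $R$ has no choice function.
\end{lemma}

\begin{proof}
Clearly $R_{n,m}$ is downward closed. Let $p\in JR_{n,m}$, and take $r<r_p$ and $K>n$ with $p[r,K]\subseteq R_{n,m}$. In particular, $m<h(n)$. If $n\geq k_p$, then some member of $p[r,K]$ has $\{m\}$ as its $n$th entry, which is impossible. Hence $n<k_p$. All members of $p[r,K]$ then have $p(n)$ as their $n$th entry, so $p\in R_{n,m}$.

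Every condition of length greater than $n$ belongs to some $R_{n,m}$, because its $n$th entry is a finite proper subset of $h(n)$. This gives the second assertion.

Suppose that $p$ forces $F$ to be a choice function for $R$. By positivity and Lemma \ref{lem:halving}, there is $q\prec p$. By Lemma \ref{lem:general}(3), there is a ground function $\alpha$ with $q\in R_{n,\alpha(n)}$ for all $n$. This is false for $n=k_q$.
\end{proof}

\begin{theorem}\label{thm:conservative}
The theory $\IZF+\ACtwo+\neg\ACb$ is conservative over $\IZF+\ACtwo$ for sentences of analysis.
\end{theorem}

\begin{proof}
Work in $\IZF+\ACtwo$. By Lemmas \ref{lem:general}(1), \ref{lem:halving} and \ref{lem:generic}, both $\ACtwo$ and $\neg\ACb$ hold over $(P,J)$. Hence any sentence $\theta$ provable from them in $\IZF$ holds over $(P,J)$. If $\theta$ is a sentence of analysis, then it is true by Lemma \ref{lem:general}(4).
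\end{proof}

Consequently, if $\theta$ is a sentence of analysis consistent with $\IZF+\ACtwo$, then $\IZF+\ACtwo+\theta$ does not prove $\ACb$. This applies, for instance, to the limited principle of omniscience, to weak K\"onig's lemma, to the fan theorem for decidable bars, and to $\CT+\MP$.

\subsection{Church's thesis for disjunctions}

The relation $R$ is not arithmetically definable, so we have not yet separated $\CTv$ from $\CTz$ in arithmetic. Indeed, by Lemma \ref{lem:general}(4), the arithmetic of the model is that of the ground universe. To change it, we declare the value $\varphi_n(n)$ to be a bad alternative at the $n$th place. Consider the arithmetical sentence
\[
\Diag_h:\qquad\forall n\;\exists m<h(n)\;\neg(\varphi_n(n)\halts=m).
\]

\begin{obs}\label{obs:diag}
$\HA+\CTz$ refutes $\Diag_h$.
\end{obs}

\begin{proof}
If $\varphi_e$ were a total choice function for $\Diag_h$, then $\neg(\varphi_e(e)\halts=\varphi_e(e))$.
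\end{proof}

We use the following consequence of Kleene realizability for set theory; see McCarty \cite{McC}.

\begin{fact}\label{fact:realizability}
If $\ZF$ is consistent, then so is $\IZF+\CTz+\MP$.
\end{fact}

\begin{theorem}\label{thm:ct-main}
The theory $\IZF+\CTv+\MP+\Diag_h$ is consistent. In particular, $\CTv+\MP$ does not imply $\CTz$ over $\HA$.
\end{theorem}

\begin{proof}
We work in $\IZF+\CTz+\MP$, and define a formal space whose bottom element is not $P$ and over which the stated theory holds. By Fact \ref{fact:realizability}, this proves the first assertion. The second then follows from Observation \ref{obs:diag}.

Put
\[
Z_0=\bigcup\{R_{n,m}:\varphi_n(n)\halts=m\},\qquad Z=JZ_0,\qquad J'U=J(U\cup Z_0).
\]
Then $(P,J')$ is a formal space, namely the closed complement of $Z$. Its open sets are the open sets of $(P,J)$ which include $Z$, and its bottom element is $Z$. (Passing to it is the semantic form of Friedman's translation \cite{Fri}.) From now on, truth values refer to $(P,J')$. By Fact \ref{fact:hv}, a $\Sigma^0_1$ sentence $S$ with numerical parameters has the value
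\begin{equation}\label{eq:sigma}
\val{S}=J\big(Z_0\cup\{q\in P:S\}\big).
\end{equation}
In particular, this value is $P$ if $S$ is true, and $Z$ if $S$ is false.

\medskip
\noindent\emph{Nontriviality.}
Let $p$ be the condition of rate $1/2$ and length $0$. We show $p\notin Z$. Otherwise, $p[1/4,K]\subseteq Z_0$ for some $K$. As $p[1/4,K]$ is finite, there is a number $t$ such that each of its members lies in some $R_{n,m}$ for which $\varphi_n(n)$ halts with output $m$ within $t$ steps. For $n<K$, put
\[
s(n)=\{m<h(n):\varphi_n(n)\mbox{ halts with output $m$ within $t$ steps}\}.
\]
Each $s(n)$ has at most one element, so these sets are the entries of a member $s$ of $p[1/4,K]$. By its definition, $s$ lies in no such $R_{n,m}$. This is a contradiction.

\medskip
\noindent\emph{Church's thesis for disjunctions.}
If $U$ and $V$ are open in $(P,J')$, then they include $Z_0$, so $J'(U\cup V)=J(U\cup V)$. Hence $q\prec p$ in $(P,J)$ implies $q\prec p$ in $(P,J')$. Since $JW\subseteq J'W$ for all $W$, Lemma \ref{lem:halving} shows that $(P,J')$ has the halving property. By Lemma \ref{lem:general}(2), which does not require positivity, $\CTv$ holds over $(P,J')$. By Corollary \ref{cor:ct-ac}, so do $\CT$ and $\ACtwo$.

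\medskip
\noindent\emph{The sentence $\Diag_h$.}
We claim that $R_{n,m}\subseteq\val{\neg(\varphi_n(n)\halts=m)}$. It suffices to show, for each $t$, that $R_{n,m}\cap\val{T}\subseteq Z$, where $T$ is the decidable statement that $\varphi_n(n)$ halts with output $m$ within $t$ steps. If $T$ is true, then $R_{n,m}\subseteq Z_0$. If $T$ is false, then $\val{T}=Z$. This proves the claim. By Lemma \ref{lem:generic}, we obtain
\[
\val{\exists m<h(n)\;\neg(\varphi_n(n)\halts=m)}\supseteq J\Big(\bigcup_{m<h(n)}R_{n,m}\Big)=P
\]
for every $n$. Hence $\Diag_h$ holds.

\medskip
\noindent\emph{Markov's principle.}
Since $\CT$ holds in the model, it suffices to verify $\neg\neg S\to S$ for $\Sigma^0_1$ sentences $S$ with numerical parameters. Suppose that $p\Vdash\neg\neg S$, and fix $r<r_p$.

If $S$ is false, then $\val{S}=Z$, so every condition forces $\neg S$. In this case $p\in Z$, and in particular $p\lhd_rZ_0$. We have thus shown that $\neg S$ implies $p\lhd_rZ_0$, and therefore
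\[
\neg\neg\,(S\ \lor\ p\lhd_rZ_0).
\]
Membership in $Z_0$ is $\Sigma^0_1$, and the finite set $p[r,K]$ is computable from $p$, $r$ and $K$. Hence $p\lhd_rZ_0$ is a $\Sigma^0_1$ statement. By $\MP$ in the ground universe, either $S$ or $p\lhd_rZ_0$ holds. In both cases, $p\lhd_r(Z_0\cup\{q:S\})$. As $r<r_p$ was arbitrary, (\ref{eq:sigma}) gives $p\Vdash S$.
\end{proof}

The unboundedness of $h$ cannot be dropped. If $h$ is bounded, then $\AC(h)$ follows from $\ACtwo$ by Proposition \ref{prop:implications}, so $\IZF+\CTv$ refutes $\Diag_h$ as in Observation \ref{obs:diag}.

\begin{remark}
For the statement about $\HA$, set theory is only a convenience. Conditions are coded by numbers, and $J'$ sends arithmetically definable sets to arithmetically definable sets. Hence, for each arithmetical formula $\theta$, the relation $p\Vdash\theta$ is arithmetical. Restricted to such formulas, the argument above takes place in $\HA+\CTz+\MP$, which is consistent by number realizability.
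\end{remark}

Lifschitz realizability validates $\CTu$ and refutes $\CTv$; see \cite{Lif,RS}. Together with Theorems \ref{thm:ct-implications} and \ref{thm:ct-main}, this gives the following.

\begin{cor}
Over $\HA$, the scheme $\CTv$ lies strictly between $\CTu$ and $\CTz$, whereas $\CTb$ is equivalent to $\CTz$.
\end{cor}

\section{Future work}

When the construction in Theorem \ref{thm:ct-main} is carried out inside the effective topos, it produces a topos of sheaves on an internal locale. Lifschitz's separation, on the other hand, takes place in a subtopos of the effective topos \cite{vO}.

\begin{question}
Is there a subtopos of the effective topos in which $\CT$ and $\ACtwo$ hold but $\ACb$ fails?
\end{question}

In Theorem \ref{thm:intervals}, binary choice shortens the lists of candidates only by constant factors. Our constructive model does not show this: there, for $h(n)=n+2$, the relation $R$ admits lists of length at most $h(n)^r+1$ for some $r<1$ and all large $n$.

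\begin{question}
Does $\CTv$ imply that every relation with $\forall n\exists m\leq n\,R(n,m)$ admits a computable sequence of lists of length $o(n)$, each containing a witness?
\end{question}

Finally, now that the principles are known to be different, one may ask which of them is needed for a given theorem.

\begin{question}
Is there a familiar theorem of Bishop-style analysis which follows from $\ACb$ but not from $\ACtwo$?
\end{question}

\end{document}
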